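\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[4]
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mE}{\mathcal{E}}

\begin{document}

\title{A short proof of the limiting shape theorem\\
for the compound Poisson prior\\ in support boundary recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rei\ss\ and Schmidt-Hieber identified the limiting shape of the posterior
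under a compound Poisson prior when the support boundary of a Poisson point
process is a monotone step function with a growing number $K_n$ of jumps. We
give a short proof of their theorem. Once the ordering of the jump times is
dropped, these times can be integrated out exactly. One product bound on the
marginal likelihood then yields both model selection and the limit law. The
assumption $K_n\le n^{1/2-\delta}$ is not needed. The original statement
requires a correction if the last true jump is at the very end of the range
allowed by the prior. We determine the size of the discrepancy and prove the
corrected statement on the whole function class. As a by-product, the Gaussian
limit for the integral of the boundary is obtained in total variation.
\end{abstract}

\section{Introduction}

In support boundary recovery one observes a Poisson point process (PPP) $N$ on
$[0,T]\times\R$ with intensity
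\begin{align}
  (x,y)\mapsto n\one(f(x)\le y)
  \label{eq.model}
\end{align}
and wants to infer the function $f$. The likelihood increases with $\int f$
and drops to zero as soon as an observation lies below the graph of $f$.
Posterior limits are therefore built from exponential distributions, and the
usual route through local asymptotic normality is not available.

The main limit theorem of Rei\ss\ and Schmidt-Hieber
\cite[Theorem 5.4]{RS} concerns a compound Poisson process (CPP) prior and a
true boundary that is an increasing step function with $K_n$ jumps. It
approximates the posterior in total variation by the law of a step function
with exactly $K_n$ jumps, whose levels and jump times are independent and
exponentially distributed. The difficulty is that $K_n$ may grow, so that many
competing models have to be excluded at once. The proof in
\cite[Appendices C and D]{RS} rests on a detailed study of the monotone
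maximum likelihood estimator (MLE). Stopping sets are used to count its jumps
and to control the rectangles below it. The posterior is then reduced to a
special class of paths, bounded separately for each subset of the jumps of the
MLE, and finally localized within the true model. We know of no other proof.

The proof given here uses none of these steps. We allow the jump times to be
unordered, so that the posterior becomes a conditional distribution of a
simpler measure. Under this measure the jump times integrate out, and what
remains is an integral over finite sets of levels. It is bounded by a product
with one factor for each piece of the true function, and each factor is a sum
of three elementary integrals. Together with a pointwise lower bound on the
density, this gives convergence in total variation.

The argument also reveals an endpoint effect. The prior has no jumps after time
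one, whereas the limit law of \cite{RS} may have one. If the last true jump is
at time one, which the function class allows, the expected distance between the
posterior and that law tends to $1/2$. Theorem \ref{thm.main} therefore has two
parts. The first holds on the whole class and conditions the limit law to have
no jump after time one. The second gives the assertion of \cite{RS} in its
original form wherever it is true, and shows where it is not.

Several ingredients are taken from \cite{RS}: the majorant process and the
limit law, the observation that $\Gamma(2,1)$ jump sizes cancel against the
integration over jump times, the replacement of $T$ by $T-1/n$, and the
normalizing constant $Z_0$ below, which appears in their Lemma C.1. The three
elementary events in Appendix \ref{app.data} are versions of those in their
Lemmas D.1, D.2 and D.6. Everything we need about them is proved here. The
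passage to unordered jump times and the product bound are the new steps.

Factorization over blocks is familiar from Bayesian change point analysis, see
Barry and Hartigan \cite{BH} and Fearnhead \cite{F}. There the blocks are the
random segments, while ours are determined by the true function and the data.
Deducing convergence in total variation from a one-sided bound on densities
goes back to Scheff\'e \cite{S}. Posterior limits with exponential components
for parameters of fixed dimension were derived by Kleijn and Knapik \cite{KK}
and Bochkina and Green \cite{BG}. For posterior model selection in regular
models, see Lian \cite{L} on change points and Castillo {\it et al.}
\cite{CSV} on sparse regression.

Section \ref{sec.shape} contains the setting and the results. They are proved
in Appendix \ref{app.proofs}, apart from one lemma on the observations, whose
proof is in Appendix \ref{app.data}. All references to \cite{RS}, including the
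remarks on the endpoint, are to the arXiv version of September 2018.

{\it Notation.} The points of $N$ are called observations and are denoted by
$(X_i,Y_i)$. The law of $N$ for the boundary $f_0$ is $P_{f_0}$. We write
$\Exp(\alpha)$ for the exponential distribution with mean $1/\alpha$, $|I|$ for
the length of an interval, and $\|P-Q\|_{\TV}=\sup_A|P(A)-Q(A)|$. The maximum
of the empty set is zero. Step functions on $[0,T)$ are extended to $T$ by
continuity.

\section{Limiting shape of the posterior}
\label{sec.shape}

\subsection{The full posterior}

{\bf Model.} Fix $T>1$ and $\lambda,R>0$. For data from \eqref{eq.model} and a
prior $\Pi$, the posterior is given by the Bayes formula
\begin{align}
  \Pi(df\,|\,N)\ \propto\ e^{n\int_0^Tf}\,
  \one(\forall i: f(X_i)\le Y_i)\,\Pi(df),
  \label{eq.Bayes}
\end{align}
see \cite[Lemma 2.2]{RS2} and \cite[(2.1)]{RS}.

{\bf Function class.} We abbreviate $K=K_n$. The true boundary is
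\begin{align*}
  f_0=\sum_{k=0}^K a_k^0\one_{[t_k^0,T]},\qquad 0\le a_k^0\le R,\qquad
  0=t_0^0\le t_1^0\le\dots\le t_K^0\le 1<t_{K+1}^0=T.
\end{align*}
Its $k$-th piece has level $b_k^0=a_0^0+\dots+a_k^0$ and length
$d_k=t_{k+1}^0-t_k^0$.

\begin{defi}[{\cite[Definition 5.1]{RS}}]
The class $\mM_S(K,R)$ consists of all such $f_0$ with
$a_k^0\ge 2\log n/\sqrt n$ and $d_k\ge 2/\sqrt n$ for $0\le k\le K$, and
$na_k^0(d_{k-1}\wedge d_k)\ge 2K\log(eK)\log^3n$ for $1\le k\le K$.
\end{defi}

Only the following consequences will be used:
\begin{align}
  na_k^0(d_{k-1}\wedge d_k)\ge 2K\log^3n\quad(1\le k\le K),\qquad
  na_0^0d_0\ge4\log n,\qquad K^2\log^3n\le Rn.
  \label{eq.signal}
\end{align}
The last one follows from the first, since $a_k^0\le R$ and
$d_0+\dots+d_{K-1}\le1$.

{\bf Prior.} Under $\Pi$, the function $f=\sum_{j=0}^m a_j\one_{[t_j,T]}$,
$t_0=0$, jumps at the points $t_1<\dots<t_m$ of a Poisson process of intensity
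$\lambda$ on $[0,1]$. The starting value $a_0\sim\Exp(1)$ and the jump sizes
$a_j\sim\Gamma(2,1)$ are independent of each other and of this process. In
terms of the levels $b_j=a_0+\dots+a_j$, the prior density is
\begin{align}
  e^{-\lambda}\lambda^me^{-b_m}\prod_{j=1}^ma_j\quad\text{on}\quad
  \Omega=\{(m,\bb,\bt):0<b_0<\dots<b_m,\ 0<t_1<\dots<t_m\le1\}.
  \label{eq.prior}
\end{align}

{\bf The majorant process.} For $0\le k\le K$, let $(X_k^*,Y_k^*)$ be the
lowest observation in the strip $[t_k^0,t_{k+1}^0)\times\R$. For $1\le k\le K$,
let $(X_k',Y_k')$ be the rightmost observation in the rectangle
\begin{align*}
  \mathcal R_k=[t_{k-1}^0,t_k^0)\times[b_{k-1}^0,b_k^0],
\end{align*}
or $(t_{k-1}^0,b_{k-1}^0)$ if there is none. With $X_0'=0$ and $X_{K+1}'=T$,
the majorant process is
$\widetilde f=\sum_{k=0}^KY_k^*\one_{[X_k',X_{k+1}')}$. Its increments are
$h_0=Y_0^*$ and $h_k=Y_k^*-Y_{k-1}^*$ for $k\ge1$.

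{\bf Limit distribution.} Given the data, $\Pi^\infty_{f_0,n}$ is the law of
\begin{align}
  \sum_{k=0}^K(Y_k^*-E_k^*)\one_{[X_k'+E_k',\,X_{k+1}'+E_{k+1}')}.
  \label{eq.limit}
\end{align}
Here $E_k^*\sim\Exp(n(X_{k+1}'-X_k'))$ for $0\le k\le K$, the variable $E_k'$
is $\Exp(nh_k)$ truncated at $X_{k+1}'-X_k'$ for $1\le k\le K$, all these
variables are independent, and $E_0'=E_{K+1}'=0$. Truncation may be read either
as taking the minimum or as conditioning; the proof covers both. We write
$\overline\Pi{}^\infty_{f_0,n}$ for the law of \eqref{eq.limit} conditional on
$X_K'+E_K'\le1$. With probability tending to one all rates are positive, and
otherwise the two laws may be defined arbitrarily. Finally, put
\begin{align*}
  \kappa(f_0)=na_K^0(1-t_K^0)\quad\text{if }K\ge1,\qquad
  \kappa(f_0)=\infty\quad\text{if }K=0.
\end{align*}

\begin{thm}
\label{thm.main}
Consider the prior \eqref{eq.prior} and any sequence $(K_n)$ of non-negative
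integers. Uniformly over $f_0\in\mM_S(K_n,R)$, as $n\to\infty$,
\begin{itemize}
\item[(i)]
$E_{f_0}\big[\|\Pi(\cdot\,|\,N)-\overline\Pi{}^\infty_{f_0,n}\|_{\TV}\big]\to0$;
\item[(ii)]
$E_{f_0}\big[\|\Pi(\cdot\,|\,N)-\Pi^\infty_{f_0,n}\|_{\TV}\big]
=\frac12e^{-\kappa(f_0)}+o(1)$.
\end{itemize}
\end{thm}

Theorem 5.4 in \cite{RS} asserts that the left hand side of (ii) tends to zero
uniformly if $K_n\le n^{1/2-\delta}$ for some $\delta>0$. By (ii), this is true
on exactly those subclasses on which $\inf\kappa(f_0)\to\infty$, and $\delta$
plays no role. It suffices, for instance, to impose the minimal length
$2/\sqrt n$ on the interval $[t_K^0,1]$ as well, since then
$\kappa(f_0)\ge4\log n$.

\begin{rem}
Some condition at the endpoint is unavoidable. The function
$f_0=R+R\one_{[1,T]}$ lies in $\mM_S(1,R)$ for large $n$ and has
$\kappa(f_0)=0$. In this case $1-X_1'$ and $E_1'$ are asymptotically
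independent with the same exponential law. Hence \eqref{eq.limit} jumps after
time one with probability tending to $1/2$, which never happens under the
posterior. The effect is lost in the proof of Lemma C.1 in \cite{RS}, where the
last jump time is integrated up to $T$.
\end{rem}

The reason for the theorem is visible once the jump times have been integrated
out. Each level of $f$ then carries the weight $\lambda/n$. If there is no
level just below $Y_k^*$, the likelihood loses a factor of at least $n^3$,
whereas including such a level costs only a factor of order $n^2$ at most. An
additional level at height $c$ gains at most a factor $e^{\psi(c)}$, where
$\psi(c)$ is stochastically smaller than an $\Exp(1)$ variable. This gain is
logarithmic on average over $c$ and cannot make up for the weight $\lambda/n$.

\subsection{The marginal posterior of the integral}

For $\vartheta=\int_0^Tf$, Corollary 5.5 in \cite{RS} gives a Gaussian limit in
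the Kolmogorov--Smirnov distance and leaves open whether it holds in total
variation. The proof of Theorem \ref{thm.main} shows that it does. No condition
on $\kappa(f_0)$ is required.

\begin{cor}
\label{cor.integral}
If $K_n\to\infty$, then uniformly over $f_0\in\mM_S(K_n,R)$,
\begin{align*}
  E_{f_0}\Big[\Big\|\Pi(\vartheta\in\cdot\,|\,N)-
  \mathcal N\Big(\int_0^T\widetilde f-\frac{2K_n+1}{n},\frac{2K_n+1}{n^2}\Big)
  \Big\|_{\TV}\Big]\to0.
\end{align*}
\end{cor}

\appendix

\section{Proofs for Section \ref{sec.shape}}
\label{app.proofs}

For uniformity it suffices to treat an arbitrary sequence
$f_0=f_{0,n}\in\mM_S(K_n,R)$. The symbols $o_P$ and $O_P$ refer to $P_{f_0}$,
and $n$ is assumed to be large. Total variation distances are bounded by one,
so convergence in probability is enough.

\subsection{Properties of the observations}

Let $H=\min\{Y_i:X_i\ge1\}$. For a level $c\ge0$ define
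\begin{align*}
  \tau(c)=\max\{X_i:Y_i<c\},\qquad
  \psi(c)=n\int_{\tau(c)}^T(c-f_0(x))_+\,dx.
\end{align*}
The function $\tau$ is non-decreasing, and $\tau(c)<1$ for $c\le H$. Put
$T_n=T-1/n$, $Y_0'=0$, $Y_{K+1}'=H$ and, for $0\le k\le K$,
\begin{gather*}
  I_k=(Y_k',Y_{k+1}'],\qquad J_k=(Y_k',Y_k^*],\qquad
  S_k=(X_k',X_{k+1}'\wedge T_n],\\
  w_k=|S_k|,\qquad \xi_k=(X_k^*-X_k')\wedge w_k.
\end{gather*}
Note that $f_0\le b_k^0\le Y_k^*$ on $S_k$. The next lemma contains all that we
need to know about the data.

\begin{lem}
\label{lem.data}
There is an event $\mE$ with $P_{f_0}(\mE)\to1$ on which all $w_k$ and $\xi_k$
are positive and the following statements hold.
\begin{itemize}
\item[(a)] We have $Y_k'<Y_k^*\le Y_{k+1}'$ for $0\le k\le K$, and
$Y_0^*=\min_iY_i$. Moreover, $\tau(c)=X_k'$ for $c\in J_k$ and
$\tau(c)\ge X_k^*$ for $c>Y_k^*$.
\item[(b)] $\displaystyle\eta:=\sum_{k=0}^K\frac1{nw_kh_k}
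+\sum_{k=1}^K\frac1{nw_{k-1}h_k}\le\frac1{\log n}$.
\item[(c)] $n\xi_k|J_k|\ge3\log n$ for $1\le k\le K$.
\item[(d)] $\displaystyle\rho:=\frac\lambda n\int_0^He^{\psi(c)}\,dc$ satisfies
$\displaystyle\rho\max_{0\le k\le K}\frac{w_k}{\xi_k}\le\frac1{\log n}$.
\end{itemize}
Let $p=e^{-nh_K(1-X_K')}$ on $\mE$ if $K\ge1$, and $p=0$ otherwise. Then
\begin{align}
  \frac1{1-p}=O_P(1),\qquad E_{f_0}[p]=\tfrac12e^{-\kappa(f_0)}+o(1).
  \label{eq.p}
\end{align}
\end{lem}

In the remainder of this appendix we work on $\mE$. By (a), the intervals $I_k$
partition $(0,H]$ and $J_k\subseteq I_k$.

\subsection{An upper bound on the marginal likelihood}

Consider all triples $(m,\bb,\bt)$ with $m\ge0$, $\bb\in\R^{m+1}$ and
$\bt\in\R^m$, and continue to write $a_0=b_0$, $a_j=b_j-b_{j-1}$ and $t_0=0$.
Let $\nu$ be the measure with Lebesgue density
\begin{align}
  \lambda^m\exp\Big(n\sum_{j=0}^ma_j(T_n-t_j)\Big)
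  \prod_{j=1}^ma_j\one(t_j>\tau(b_j))
  \label{eq.nu}
\end{align}
on the set $\{0<b_0<\dots<b_m\le H,\ b_0\le Y_0^*\}$, and density zero
elsewhere. The times $t_j$ need not be ordered or bounded by one.

On $\Omega$ we have $f=\max_jb_j\one_{[t_j,T]}$. Thus no observation lies below
$f$ if and only if $b_0\le Y_0^*$ and $t_j>\tau(b_j)$ for $j\ge1$. Since
$t_m\le1$, these conditions imply $b_m\le H$. Moreover,
$n\int_0^Tf-b_m=n\sum_ja_j(T_n-t_j)$. Comparing with \eqref{eq.Bayes} and
\eqref{eq.prior}, we see that
\begin{align}
  \Pi(\cdot\,|\,N)=\nu(\cdot\cap\Omega)/\nu(\Omega).
  \label{eq.cond}
\end{align}

\begin{prop}
\label{prop.mass}
The total mass $Z$ of $\nu$ satisfies
\begin{align*}
  Z\le e^{3/\log n}Z_0,\qquad\text{where}\quad
  Z_0=\frac n\lambda\,e^{n\int_0^{T_n}\widetilde f}\,
  \prod_{k=0}^K\frac{\lambda}{n^2w_k}.
\end{align*}
\end{prop}

\begin{proof}
For a non-negative function $F$ of the finite subsets of an interval $I$, write
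\begin{align*}
  \langle F\rangle_I=\sum_{r\ge0}\frac{(\lambda/n)^r}{r!}
  \int_{I^r}F(\{c_1,\dots,c_r\})\,dc_1\cdots dc_r.
\end{align*}
For a finite set $B$ of levels, let $f_B(x)=\max\{c\in B:\tau(c)<x\}$. If
$B=\{b_0,\dots,b_m\}$ is as in \eqref{eq.nu}, then $\tau(b_0)=0$ and
$\int_0^{T_n}f_B=\sum_ja_j(T_n-\tau(b_j))$, because $\tau$ is non-decreasing.
Each jump time in \eqref{eq.nu} integrates to
\begin{align*}
  \int_{\tau(b_j)}^\infty a_je^{na_j(T_n-t)}\,dt
  =\frac1n\,e^{na_j(T_n-\tau(b_j))}.
\end{align*}
As there is one more level than there are jumps, this gives
\begin{align*}
  Z=\frac n\lambda\Big\langle\one(B\cap J_0\ne\varnothing)\,
  e^{n\int_0^{T_n}f_B}\Big\rangle_{(0,H]}.
\end{align*}

Levels above $I_k$ do not contribute to $f_B$ on $S_k$, since they satisfy
$\tau(c)\ge X_{k+1}'$. Levels below $I_k$ are at most $Y_k'$. Therefore
$f_B\le Y_k'\vee f_{B\cap I_k}$ on $S_k$. For finite $C\subset I_k$ put
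\begin{align*}
  F_k(C)=\exp\Big(n\int_{S_k}\big((Y_k'\vee f_C)-Y_k^*\big)\Big),
\end{align*}
except that $F_0(C)=0$ if $C\cap J_0=\varnothing$. By the multinomial theorem,
\begin{align}
  Z\le\frac n\lambda\,e^{n\int_0^{T_n}\widetilde f}
  \Big\langle\prod_{k=0}^KF_k(B\cap I_k)\Big\rangle_{(0,H]}
  =\frac n\lambda\,e^{n\int_0^{T_n}\widetilde f}
  \prod_{k=0}^K\langle F_k\rangle_{I_k}.
  \label{eq.product}
\end{align}

To bound one factor, let $b$ be the largest point of $C\cap J_k$, or $b=Y_k'$
if there is none. For $x\in S_k$,
\begin{align*}
  (Y_k'\vee f_C(x))-Y_k^*\le-(Y_k^*-b)\one(x\le X_k^*)
  +\sum_{c\in C\setminus\{b\}}(c-f_0(x))_+\one(x>\tau(c)).
\end{align*}
Indeed, for $x\le X_k^*$ no level above $Y_k^*$ contributes to $f_C(x)$, by
Lemma \ref{lem.data}(a). For $x>X_k^*$ the left hand side is either
non-positive, or equals $c-Y_k^*\le c-f_0(x)$ for some $c\in C$ with $c>Y_k^*$
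and $\tau(c)<x$. Integrating over $S_k$ yields
\begin{align}
  F_k(C)\le e^{-n\xi_k(Y_k^*-b)}\prod_{c\in C\setminus\{b\}}e^{\psi(c)}.
  \label{eq.Fk}
\end{align}
Put $\rho_k=\frac\lambda n\int_{I_k}e^\psi$, so that $\sum_k\rho_k=\rho$. Three
kinds of sets contribute to $\langle F_k\rangle_{I_k}$.
\begin{itemize}
\item If $C=\{b\}\subset J_k$, then $F_k(C)=e^{-nw_k(Y_k^*-b)}$. These sets
contribute at most $\lambda/(n^2w_k)$.
\item If $C$ meets $J_k$ and has $r\ge1$ points besides $b$, we integrate
\eqref{eq.Fk} over $b\in J_k$ and over the other points in $I_k$. These sets
contribute at most
\begin{align*}
  \frac{\lambda}{n^2\xi_k}\sum_{r\ge1}\frac{\rho_k^r}{r!}
  =\frac{\lambda}{n^2\xi_k}(e^{\rho_k}-1).
\end{align*}
\item If $C$ misses $J_k$, then $Y_k^*-b=|J_k|$. By \eqref{eq.Fk} and Lemma
\ref{lem.data}(c), these sets contribute at most $n^{-3}e^{\rho_k}$ for
$k\ge1$. They contribute nothing for $k=0$.
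\end{itemize}
Lemma \ref{lem.data}(d) and $\xi_k\le w_k$ imply $\rho_k\le1$. Hence
\begin{align*}
  \langle F_k\rangle_{I_k}\le\frac{\lambda}{n^2w_k}
  \Big(1+2\rho_k\frac{w_k}{\xi_k}+\frac{3w_k}{\lambda n}\Big).
\end{align*}
Inserting this into \eqref{eq.product} and using (d) again, we find
$Z\le Z_0\exp\big(2/\log n+3T/(\lambda n)\big)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

We first compare $\nu/Z$ with a product of exponential laws and then condition
on $\Omega$. For $m=K$ use the coordinates
\begin{align*}
  u_k=Y_k^*-b_k\quad(0\le k\le K),\qquad v_k=t_k-X_k'\quad(1\le k\le K).
\end{align*}
Let $Q$ be the law under which $m=K$ and $u_k\sim\Exp(nw_k)$,
$v_k\sim\Exp(nh_k)$ are independent. On the set
\begin{align*}
  G=\{m=K,\ 0<u_k<h_k\text{ and }v_k>0\text{ for all }k\}
\end{align*}
the levels are positive and increasing, and $t_k>X_k'=\tau(Y_k^*)\ge\tau(b_k)$.
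So all constraints in the definition of $\nu$ hold. Partial summation gives
\begin{align}
  \sum_{k=0}^Ka_k(T_n-t_k)=\int_0^{T_n}\widetilde f
  -\sum_{k=0}^Kw_ku_k-\sum_{k=1}^Ka_kv_k.
  \label{eq.area}
\end{align}
The density of $\nu$ on $G$ is therefore exactly
\begin{align}
  Z_0\prod_{k=0}^Knw_ke^{-nw_ku_k}\prod_{k=1}^Kna_ke^{-na_kv_k}.
  \label{eq.exact}
\end{align}
Since $a_k=h_k-u_k+u_{k-1}$, we obtain on $G$
\begin{align*}
  \frac1{Z_0}\frac{d\nu}{dQ}
  =\prod_{k=1}^K\frac{a_k}{h_k}e^{-n(a_k-h_k)v_k}
  \ge\prod_{k=1}^K\Big(1-\frac{u_k}{h_k}\Big)e^{-nu_{k-1}v_k}\ge1-D,
\end{align*}
where $D=\sum_{k=0}^Ku_k/h_k+\sum_{k=1}^Knu_{k-1}v_k$. Outside $G$ we have
$D\ge1$ almost surely under $Q$, and the mean of $D$ under $Q$ is $\eta$. By
Proposition \ref{prop.mass}, the probability measure $\nu/Z$ is bounded from
below by the measure with $Q$-density $e^{-3/\log n}(1-D)_+\le1$. Consequently,
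\begin{align}
  \|\nu/Z-Q\|_{\TV}\le\int\big(1-e^{-3/\log n}(1-D)_+\big)\,dQ
  \le\frac3{\log n}+\eta\le\frac4{\log n}.
  \label{eq.TV}
\end{align}

{\it Proof of (i).} Let $Q^\infty$ be the law of the levels and jump times in
\eqref{eq.limit}, and let $G'=G\cap\{v_k<w_k\text{ for }1\le k\le K\}$. From
$e^{-x}\le1/x$ we get $Q(G'^c)\le2\sum_ke^{-nw_kh_k}\le2\eta$. The law
$Q^\infty$ differs from $Q$ in two ways. The $v_k$ are truncated, at points
that are at least $w_k$, and $u_K$ has rate $nw_K+1\ge n(T-1)$ instead of
$nw_K$. As $\|\Exp(\alpha)-\Exp(\alpha+1)\|_{\TV}\le1/(\alpha+1)$,
\begin{align*}
  \|Q-Q^\infty\|_{\TV}\le2\eta+\frac1{n(T-1)}.
\end{align*}
Thus $\nu/Z$, $Q$ and $Q^\infty$ are within $O(1/\log n)$ of each other, and
each of them gives mass $1-O(1/\log n)$ to $G'$.

On $G'$ both the levels and the jump times are increasing, so $\Omega$
coincides there with $A=\{t_K\le1\}$. This shows that
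\begin{align*}
  \Delta:=\sup_{\mathcal B}
  \big|\nu(\mathcal B\cap\Omega)/Z-Q^\infty(\mathcal B\cap A)\big|=O(1/\log n),
\end{align*}
the supremum being over all measurable sets. The total masses of these two
restricted measures also differ by at most $\Delta$. Normalizing them and using
\eqref{eq.cond}, we arrive at
\begin{align}
  \big\|\Pi(\cdot\,|\,N)-Q^\infty(\cdot\,|\,A)\big\|_{\TV}
  \le\frac{2\Delta}{Q^\infty(A)}.
  \label{eq.final}
\end{align}
Now $Q(A)=1-p$, hence $Q^\infty(A)=1-p+O(1/\log n)$. By \eqref{eq.p}, the right
hand side of \eqref{eq.final} is $o_P(1)$. Passing from levels and jump times
to functions does not increase the distance, and (i) follows.

{\it Proof of (ii).} We have
$\|\overline\Pi{}^\infty_{f_0,n}-\Pi^\infty_{f_0,n}\|_{\TV}\le Q^\infty(A^c)
=p+o(1)$. On the other hand, on $G'\cap A^c$ the function \eqref{eq.limit} has
a jump in $(1,T)$. Such functions have posterior mass zero, while
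$Q^\infty(G'\cap A^c)=p+o(1)$. Together with (i), this gives
\begin{align*}
  \|\Pi(\cdot\,|\,N)-\Pi^\infty_{f_0,n}\|_{\TV}=p+o_P(1).
\end{align*}
It remains to take expectations and apply \eqref{eq.p}. \qed

\subsection{Proof of Corollary \ref{cor.integral}}

Let $\widetilde Q$ be the law under which $m=K$ and the $2K+1$ variables
$e_k=nw_ku_k$ and $e_k'=n|a_k|v_k$ are independent $\Exp(1)$. By
\eqref{eq.exact}, $\nu=Z_0\widetilde Q$ on $G$, and
$\widetilde Q(G^c)=Q(G^c)\le\eta$. As in \eqref{eq.TV}, it follows that
$\|\nu/Z-\widetilde Q\|_{\TV}\le4/\log n$. We may therefore replace $Q^\infty$
by $\widetilde Q$ in the derivation of \eqref{eq.final}. So the posterior is
within $o_P(1)$ of $\widetilde Q(\cdot\,|\,A)$, we have
$1/\widetilde Q(A)=O_P(1)$, and $\widetilde Q(G'\,|\,A)=1-o_P(1)$. On
$G'\cap A$, \eqref{eq.area} gives
\begin{align*}
  n\Big(\int_0^T\widetilde f-\vartheta\Big)
  =\Big(\sum_{k=0}^{K-2}e_k+\sum_{k=1}^{K-1}e_k'\Big)+W,\qquad
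  W=e_{K-1}+e_K+e_K'+u_K.
\end{align*}
Both $W$ and the event $A$ depend only on $(e_{K-1},e_K,e_K')$. Under
$\widetilde Q(\cdot\,|\,A)$, the bracket on the right is thus a
$\Gamma(2K-2,1)$ variable independent of $W$, and $W\ge0$ has mean at most
$4/\widetilde Q(A)=O_P(1)$. By Stirling's formula and Scheff\'e's lemma,
$\Gamma(2K-2,1)$ is within $o(1)$ of $\mathcal N(2K-2,2K+1)$ in total
variation. Shifting this normal law by $W$ instead of by $3$ changes it by at
most $|W-3|/\sqrt{2K+1}$. The conditional mean of this bound is $o_P(1)$, which
proves the claim. \qed

\section{Proof of the properties of the observations}
\label{app.data}

\begin{proof}[Proof of Lemma \ref{lem.data}]
The following laws are immediate from the definition of a PPP. For
$0\le k\le K$, we have $Y_k^*-b_k^0\sim\Exp(nd_k)$, and
$U_k=(X_k^*-t_k^0)/d_k$ is uniform on $[0,1]$. Both depend only on the $k$-th
strip. For $1\le k\le K$, the distance $t_k^0-X_k'$ is distributed as the
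minimum of $d_{k-1}$ and an $\Exp(na_k^0)$ variable. The ratio
$V_k=(b_k^0-Y_k')/a_k^0$ is uniform on $[0,1]$ given that $\mathcal R_k$
contains an observation, and equals one otherwise. Both depend only on
$\mathcal R_k$.

Consider the event that, for all $1\le k\le K$,
\begin{gather}
  Y_{k-1}^*-b_{k-1}^0<a_k^0/2\quad\text{and}\quad t_k^0-X_k'<d_{k-1}/2,
  \label{eq.E1}\\
  (X_k',t_k^0)\times(b_k^0,Y_k^*)\ \text{ contains no observation},
  \label{eq.E2}\\
  U_kV_k\ge s:=3/(K\log^2n).
  \label{eq.E3}
\end{gather}
For fixed $k$, \eqref{eq.E1} fails with probability at most
$2e^{-na_k^0d_{k-1}/2}$. The rectangle in \eqref{eq.E2} is determined by
$\mathcal R_k$ and the $k$-th strip and is disjoint from both. By independence,
the expected number of observations in it is at most
$n(na_k^0)^{-1}(nd_k)^{-1}$. Since $U_k$ and $V_k$ are independent and $V_k$ is
stochastically at least uniform, \eqref{eq.E3} fails with probability at most
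$s(1+\log(1/s))$. By \eqref{eq.signal}, each of the three bounds is
$O(1/(K\log n))$. The event thus has probability tending to one. We show that
it implies (a)--(c), up to a null set.

{\it Proof of (a).} By \eqref{eq.E1}, the rectangle $\mathcal R_k$ contains
$(X_{k-1}^*,Y_{k-1}^*)$. Hence $(X_k',Y_k')$ is an observation and
$Y_{k-1}^*\le Y_k'\le b_k^0<Y_k^*$. Also $Y_0^*>0$, and $Y_K^*\le H$ because
$t_K^0\le1$. The definition of $\tau$ now gives $\tau(c)\ge X_k'$ for $c>Y_k'$
and $\tau(c)\ge X_k^*$ for $c>Y_k^*$. As the $Y_k^*$ increase, every
observation with $X_i\ge t_k^0$ has $Y_i\ge Y_k^*$. An observation with
$X_k'<X_i<t_k^0$ has $Y_i>b_k^0$ by the choice of $X_k'$, and so
$Y_i\ge Y_k^*$ by \eqref{eq.E2}. Therefore $Y_0^*=\min_iY_i$ and
$\tau(Y_k^*)\le X_k'$.

{\it Proof of (b).} We have $h_0\ge a_0^0$. By \eqref{eq.E1}, $h_k\ge a_k^0/2$
for $k\ge1$ and $w_k\ge d_k/2$ for $k<K$. Moreover,
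$w_K\ge d_K-1/n\ge d_K/2$, since $d_K\ge T-1$. With \eqref{eq.signal},
$\eta\le1/(2\log n)+4/\log^3n\le1/\log n$.

{\it Proof of (c).} For $0\le k\le K$,
\begin{align*}
  X_k^*-X_k'=U_kd_k+(t_k^0-X_k')\ge U_k(t_{k+1}^0-X_k')\ge U_kw_k,
\end{align*}
and thus $\xi_k\ge U_kw_k$. For $k\ge1$ we also have $|J_k|\ge V_ka_k^0$. Then
\eqref{eq.E3} and \eqref{eq.signal} give
$n\xi_k|J_k|\ge sna_k^0d_k/2\ge3\log n$.

{\it Proof of (d).} Fix $c$ and $z\ge0$. If $\psi(c)>z$, then there is no
observation below level $c$ to the right of a deterministic point $x_z$ with
$n\int_{x_z}^T(c-f_0)_+=z$. Hence
\begin{align}
  P_{f_0}(\psi(c)>z)\le e^{-z}.
  \label{eq.psi}
\end{align}
Let $M=\lceil(K+2)Rn\rceil$. Since $f_0\le(K+1)R$, we have $H\le M/n$ with
probability at least $1-e^{-nR(T-1)}$. Because $\tau$ is non-decreasing,
$\psi(c)\le\psi(i/n)+T$ for $c\in[i/n,(i+1)/n]$. So if $H\le M/n$, then
\begin{align*}
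  \rho\le\frac{\lambda e^T}{n^2}\sum_{i=0}^{M-1}e^{\psi(i/n)}.
\end{align*}
By \eqref{eq.psi}, with probability at least $1-1/M$ no summand exceeds $M^2$,
and each summand truncated at $M^2$ has mean at most $1+2\log M$. Markov's
inequality yields $\rho=O_P((K+1)\log n/n)$. A union bound gives
$\max_kU_k^{-1}=O_P(K+1)$. With \eqref{eq.signal},
\begin{align*}
  \rho\max_kU_k^{-1}=O_P\Big(\frac{(K+1)^2\log n}{n}\Big)
  =O_P\Big(\frac1{\log^2n}\Big).
\end{align*}
We let $\mE$ be the event that \eqref{eq.E1}--\eqref{eq.E3} hold and
$\rho\max_kU_k^{-1}\le1/\log n$, with the null set above removed. Then
$P_{f_0}(\mE)\to1$, and (d) follows from $w_k/\xi_k\le U_k^{-1}$.

{\it Proof of \eqref{eq.p}.} We may assume $K\ge1$. On $\mE$ we have
$p=e^{-\gamma(\kappa(f_0)+\zeta)}$ with $\gamma=h_K/a_K^0$ and
$\zeta=na_K^0(t_K^0-X_K')$. By \eqref{eq.signal}, $\zeta$ converges in law to
$\Exp(1)$, and
\begin{align*}
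  E_{f_0}|\gamma-1|\le\frac1{na_K^0d_K}+\frac1{na_K^0d_{K-1}}\to0.
\end{align*}
As $\sup_{z\ge0}|e^{-\gamma z}-e^{-z}|\to0$ for $\gamma\to1$, we obtain
$p=e^{-\kappa(f_0)}e^{-\zeta}+o_P(1)$. The variable $e^{-\zeta}$ converges in
law to the uniform distribution on $[0,1]$, and both claims follow.
\end{proof}

\end{document}
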